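\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sc}{S^1}
\newcommand{\nd}{\mathcal{N}}
\newcommand{\Gr}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{An elementary proof of the classification\\ of generic semigroup actions on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kleptsyn, Kudryashov and Okunev proved that a generic finitely generated semigroup of orientation-preserving circle diffeomorphisms either sends a finite union of arcs strictly into itself, or is robustly minimal in both directions. Their proof uses stationary measures and Herman's linearization theorem. We give a short proof that uses neither: it rests on one inequality between monotone maps of the line and on Denjoy's theorem. We also shorten the proof that a generic system of the second kind is synchronizing.
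\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{History}
This note concerns iterated function systems (IFS's) on the circle, that is, finite tuples of orientation-preserving homeomorphisms together with the semigroups they generate. We are interested in when all orbits of such a system are dense, and remain so after a perturbation.

The first robust examples are due to A.~Gorodetski and Yu.~Ilyashenko~\cite{GI}, who combined a rigid irrational rotation with a map having a hyperbolic attractor. P.~Barrientos, A.~Fakhari and A.~Sarizadeh~\cite{BFS} relaxed the assumptions on the second map. They also treated maps that merely have an irrational rotation number, at the cost of a further $C^1$-small perturbation. Systems close to rotations were studied in~\cite{BR}, and a general criterion for robust minimality, based on local expansion, was given in~\cite{BFMS}.

The generic picture was established by V.~Kleptsyn, Yu.~Kudryashov and A.~Okunev~\cite{KKO}. Their proof has two steps. First, if there is no absorbing domain, then adding a small constant to all the generators changes the rotation number of some composition. This is shown by estimating the expected stationary measure of a random interval. Second, the rotation number is made Diophantine, M.~Herman's theorem~\cite{H} provides a smooth conjugacy to a rotation, and the mechanism of~\cite{GI} applies. The later work~\cite{BC} on transitive systems also passes through a smooth conjugacy to a rotation.

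\subsection{Main results}
We use the terminology of~\cite{KKO}.

\begin{definition}
An \emph{interval-domain} is a finite union $U$ of open arcs that is neither empty nor the whole circle. It is \emph{strictly absorbing} for an IFS $F=(f_1,\dots,f_s)$ if $f_i(\overline U)\subset U$ for all~$i$.
\end{definition}

Fix $s$, and consider the space of IFS's whose generators are $C^r$-diffeomorphisms (homeomorphisms if $r=0$). Let $\nd^r$ be the interior, in this space, of the set of IFS's without a strictly absorbing interval-domain.

\begin{definition}
An IFS is \emph{forward minimal} if every orbit of its semigroup is dense, and \emph{backward minimal} if $(f_1^{-1},\dots,f_s^{-1})$ is forward minimal. A property holds \emph{$C^1$-robustly} if it holds throughout a $C^1$-neighborhood of the IFS.
\end{definition}

Our aim is a simpler proof of the classification theorem.

\begin{theorem}[{\cite[Theorem 1.5]{KKO}}]\label{t:main}
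Let $1\le r\le\infty$. Every nonempty open subset of $\nd^r$ contains an IFS that is $C^1$-robustly forward and backward minimal.
\end{theorem}

Thus the IFS's with a strictly absorbing interval-domain and the robustly two-sided minimal ones together form an open and dense set. As in~\cite{KKO}, the proof also shows that a small perturbation creates any prescribed rotation number in the semigroup (Corollary~\ref{c:rot}), and it has a consequence for homeomorphisms.

\begin{corollary}[{\cite[Proposition 1.6]{KKO}}]\label{c:residual}
A residual subset of $\nd^0$ consists of forward and backward minimal IFS's.
\end{corollary}

We keep the two-step plan of~\cite{KKO}, and its perturbation by constants, but replace the argument in each step.
\begin{itemize}
\item The first step needs no probability. If the perturbed systems stayed a bounded distance apart, a supremum over all words would define a monotone map comparing them. A sublevel set of the displacement of one of its iterates would then give an absorbing domain (Section~\ref{s:rot}).
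\item The second step needs no smooth linearization and no arithmetic condition. A $C^2$ map with \emph{any} irrational rotation number, together with one hyperbolic repeller, already expands at every point (Section~\ref{s:min}).
\end{itemize}
The only results quoted in the proof of Theorem~\ref{t:main} are the three textbook facts listed in Section~\ref{s:facts}.

The first step also simplifies the study of random orbits.

\begin{definition}
Apply the generators independently at random, with probabilities $p_1,\dots,p_s>0$. This random system is \emph{synchronizing} if, for any $x,y\in\Sc$, the distance between the images of $x$ and $y$ tends to zero almost surely. The IFS is \emph{globally synchronizing} if this holds for every choice of the~$p_i$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.9]{KKO}}]\label{t:sync}
Let $0\le r\le\infty$. The set of globally synchronizing IFS's in $\nd^r$ is open and dense in $\nd^r$.
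\end{theorem}

Here we do quote two theorems on random dynamics, due to V.~Antonov and D.~Malicet. What becomes simpler is the removal of finite-order symmetries. In~\cite{KKO} such a symmetry is shown to be smooth, using Herman's theorem, and is then excluded by perturbing multipliers. We exclude it with one bump function (Section~\ref{s:sync}).

The description of minimal sets in~\cite[Theorem 1.2]{KKO} is a separate statement with a short topological proof. We neither use nor revisit it.

\section{Preliminaries}
\subsection{Notation}
We write $\Sc=\R/\Z$, and $|I|$ for the length of an arc~$I$. All homeomorphisms preserve orientation. For a word $w=w_0\dots w_{n-1}$ in the letters $1,\dots,s$, put
\[
f_{w,j}=f_{w_{j-1}}\circ\dots\circ f_{w_0}\quad(0\le j\le n),\qquad f_w=f_{w,n}.
\]
The first letter acts first, and the empty word gives the identity. The maps $f_w$ form the semigroup $\Gr(F)$.

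Fix lifts $\tilde f_i\colon\R\to\R$ of the generators. The IFS $F+\delta$ has generators $f_i^\delta=f_i+\delta$ with lifts $\tilde f_i^\delta=\tilde f_i+\delta$. The corresponding compositions are denoted by $f_w^\delta$ and $\tilde f_w^\delta$.

\subsection{Three classical facts}\label{s:facts}
See, for instance, \cite[Chapter I]{MS}.
\begin{enumerate}
\item[(F1)] The translation number $\tau(H)=\lim H^n(0)/n$ of a lift $H$ depends continuously on $H$ in the uniform topology, and $|\tau(H)-H(0)|\le1$. Its class modulo~$1$ is the rotation number.
\item[(F2)] (Denjoy) A $C^2$-diffeomorphism with irrational rotation number $\alpha$ is topologically conjugate to the rotation by~$\alpha$.
\item[(F3)] A diffeomorphism is \emph{Morse--Smale} if it has periodic points and all of them are hyperbolic. It then has finitely many periodic points, and both attracting and repelling ones occur. This property is $C^1$-open, and $C^\infty$ Morse--Smale diffeomorphisms are $C^r$-dense for every $0\le r\le\infty$.
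\end{enumerate}

\section{Perturbation of rotation numbers}\label{s:rot}
In this section $F$ is an IFS of homeomorphisms with no strictly absorbing interval-domain. Fix $\eps>0$, and abbreviate $\tilde f_w^{\pm}=\tilde f_w^{\pm\eps}$.

\begin{proposition}\label{p:gap}
The differences $\tilde f_w^+(0)-\tilde f_w^-(0)$, taken over all words $w$, are not bounded above.
\end{proposition}

\begin{remark}
This is the content of \cite[Proposition 5.1 and Lemma 5.3]{KKO}. Related statements are Johnson's theorem~\cite{J} for linear systems and the description of mode-locking in~\cite{BJ}. The supremum used below is borrowed from \'E.~Ghys's construction of a semi-conjugacy between two group actions~\cite{G}. For a semigroup it gives only an inequality, but that is enough.
\end{remark}

\subsection{Trapping sets}
The assumption on $F$ enters only through the following standard observation (compare \cite[Lemma 5.6]{KKO}).

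\begin{lemma}\label{l:trap}
Let $V\subset\Sc$ be nonempty and let $\kappa>0$. If $V$ contains the $\kappa$-neighborhood of $f_i(V)$ for every $i$, then $V=\Sc$.
\end{lemma}

\begin{proof}
Let $U$ be the open $\kappa/2$-neighborhood of $\bigcup_i f_i(V)$. Then $\overline U\subset V$, so $f_i(\overline U)\subset U$. Unless $U=\Sc$, each component of $U$ has length at least $\kappa$, so $U$ is a strictly absorbing interval-domain. Hence $U=\Sc$ and $V=\Sc$.
\end{proof}

\subsection{A monotone comparison map}
\begin{proof}[Proof of Proposition~\ref{p:gap}]
Suppose that there is an integer $m$ such that $\tilde f_w^+(0)\le\tilde f_w^-(0)+m=\tilde f_w^-(m)$ for all~$w$. Put
\[
\psi(x)=\sup_w\,(\tilde f_w^-)^{-1}\circ\tilde f_w^+(x).
\]
The maps under the supremum are increasing, commute with $x\mapsto x+1$, and are at most $m$ at~$0$. So $\psi$ is finite and nondecreasing, and it commutes with $x\mapsto x+1$. (It need not be continuous.)

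The word $iw$ gives $(\tilde f_w^-)^{-1}\circ\tilde f_w^+\circ\tilde f_i^+\le\tilde f_i^-\circ\psi$. Taking the supremum over $w$, we get $\psi\circ\tilde f_i^+\le\tilde f_i^-\circ\psi$. Since $\tilde f_i^-\le\tilde f_i^+$ and $\psi$ is monotone, this inequality passes by induction to the iterates of~$\psi$. Hence every map $\chi=\psi^q-p$ with $q\ge1$ and $p\in\Z$ satisfies
\begin{equation}\label{e:sub}
\chi\bigl(\tilde f_i(x)+\eps\bigr)\le\tilde f_i\bigl(\chi(x)\bigr)-\eps
\qquad\text{for all $i$ and $x$}.
\end{equation}

Choose $\eta\in(0,\eps/2)$ such that $\tilde f_i(x+\eta)\le\tilde f_i(x)+\eps/2$ for all $i$ and~$x$. Two terms of the sequence $\psi^n(0)$ are closer than $\eta$ modulo~$1$. We can therefore fix one of the maps $\chi$ and a point $x_0$ with
\begin{equation}\label{e:return}
|\chi(x_0)-x_0|<\eta.
\end{equation}
The set $V=\{x:\chi(x)\le x+\eta\}$ is $\Z$-periodic and contains~$x_0$. If $x\in V$ and $|y-\tilde f_i(x)|\le\eps/2$, then monotonicity and~\eqref{e:sub} give
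\begin{equation}\label{e:push}
\chi(y)\le\chi\bigl(\tilde f_i(x)+\eps\bigr)\le\tilde f_i(x+\eta)-\eps\le\tilde f_i(x)-\eps/2\le y,
\end{equation}
so $y\in V$. By Lemma~\ref{l:trap}, applied to the projection of $V$, we have $V=\R$. We may thus use~\eqref{e:push} with $y=x_0$ and $x=\tilde f_i^{-1}(x_0)$. It gives $\chi(x_0)\le x_0-\eps/2$, which contradicts~\eqref{e:return}.
\end{proof}

\subsection{Obtaining all rotation numbers}
\begin{corollary}\label{c:rot}
There is a word $w$ such that the rotation number of $f_w^\delta$ takes every value in $\R/\Z$ as $\delta$ runs over $[-\eps,\eps]$.
\end{corollary}

\begin{proof}
Take $w$ with $\tilde f_w^+(0)-\tilde f_w^-(0)>3$. By (F1), the function $\delta\mapsto\tau(\tilde f_w^\delta)$ is continuous, and its values at $\pm\eps$ differ by more than~$1$.
\end{proof}

\section{Minimality}\label{s:min}
The following statement takes the place of Herman's theorem.

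\begin{proposition}\label{p:robust}
Let $F$ be a $C^2$ IFS. Suppose that $\Gr(F)$ contains a map $h$ with irrational rotation number and a map $g$ with a hyperbolic repelling fixed point. Then $F$ is $C^1$-robustly backward minimal.
\end{proposition}

We prove it in Section~\ref{s:exp}, after deriving the main theorem.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\mathcal U\subset\nd^r$ be nonempty and open; the argument allows $r=0$ as well. By (F3), there are a $C^\infty$ IFS $F$ and $\eps>0$ such that $F+\delta\in\mathcal U$ and $f_1^\delta$ is Morse--Smale whenever $|\delta|\le\eps$. By Corollary~\ref{c:rot}, for one of these $\delta$ the semigroup $\Gr(F+\delta)$ contains a map $h$ with irrational rotation number. It also contains a power $g$ of $f_1^\delta$ that has both a hyperbolic repelling and a hyperbolic attracting fixed point.

Apply Proposition~\ref{p:robust} to $F+\delta$ with the maps $h,g$, and to the inverse IFS with the maps $h^{-1},g^{-1}$. Since inversion is $C^1$-continuous, $F+\delta$ is $C^1$-robustly backward and forward minimal.
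\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:residual}]
We argue as in~\cite{KKO}. Given an open arc $I$, consider the IFS's in $\nd^0$ all of whose forward and backward orbits meet~$I$. This set is open, because by compactness finitely many words suffice. It is dense by the preceding proof with $r=0$. Intersect these sets over the arcs with rational endpoints.
\end{proof}

\subsection{Expansion at every point}\label{s:exp}
The idea is to move a small arc onto the repeller by $h$, and then to enlarge it to a definite size by~$g$. Both stages have bounded distortion. The distortion estimate is the classical one of Denjoy and Schwartz; see~\cite{DKN} for its use in expansion arguments for group actions.

\begin{lemma}\label{l:exp}
Let $g$ and $h$ be $C^2$-diffeomorphisms. Suppose that $h$ has irrational rotation number $\alpha$, and that $g(a)=a$, $g'(a)>1$. Then for every $x\in\Sc$,
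\[
\sup_{k,n\ge0}\,(g^k\circ h^n)'(x)=\infty.
\]
\end{lemma}

\begin{proof}
Fix an arc $N=[a-c,a+c]$ on which $g'\ge\lambda>1$, and a common Lipschitz constant $L$ for $\log g'$ and $\log h'$. By (F2) there is a homeomorphism $\varphi$ with $\varphi(h(y))=\varphi(y)+\alpha$. Take an irreducible fraction $p/q$ with $q$ large and $|\alpha-p/q|<1/q^2$, and put
\[
J=\varphi^{-1}\bigl([\varphi(x)-2/q,\ \varphi(x)+2/q]\bigr).
\]
For $0\le j<q$ we have $|j\alpha-jp/q|<1/q$, and the points $jp/q$ run once through the multiples of $1/q$ modulo~$1$. Hence the arcs $h^j(J)$, $0\le j<q$, cover the circle, and no point lies in more than six of them. So there is $n<q$ such that
\[
a\in h^n(J),\qquad \sum_{j<n}|h^j(J)|\le6.
\]

The arcs $J_l=g^l(h^n(J))$ all contain $a$, and $|J_{l+1}|\ge\lambda|J_l|$ whenever $J_l\subset N$. Let $k\ge0$ be the first index with $J_k\not\subset N$. Then
\[
|J_k|\ge c,\qquad \sum_{l<k}|J_l|\le\frac{2c\lambda}{\lambda-1}.
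\]
By the chain rule, the oscillation of $\log(g^k\circ h^n)'$ on $J$ is at most
\[
L\sum_{j<n}|h^j(J)|+L\sum_{l<k}|J_l|\le L\Bigl(6+\frac{2c\lambda}{\lambda-1}\Bigr)=:C,
\]
and $C$ does not depend on~$q$. The mean value theorem now gives $(g^k\circ h^n)'(x)\ge e^{-C}c/|J|$. Finally, $|J|\to0$ as $q\to\infty$.
\end{proof}

The passage from expansion to robustness is known (see \cite[Theorem 3.1]{BFMS}). We include the argument to keep the proof self-contained.

\begin{proof}[Proof of Proposition~\ref{p:robust}]
By Lemma~\ref{l:exp} and compactness, the circle is covered by finitely many open arcs $O_j$, each with a word $u^j$ such that $f_{u^j}'>3$ on~$O_j$. Choose $\rho>0$ such that every arc of length at most $\rho$ lies in some~$O_j$. By (F2), there is $M$ such that, for every $x$, the set $\{h^{-1}(x),\dots,h^{-M}(x)\}$ meets every arc of length~$\rho/2$. Only finitely many words are involved here. So for every IFS $\hat F$ sufficiently $C^1$-close to $F$,
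\begin{enumerate}
\item[(a)] $\hat f_{u^j}'>2$ on $O_j$ for each $j$;
\item[(b)] every backward orbit meets every arc of length $\rho$.
\end{enumerate}
Let $I$ be any open arc. By (a), we can keep at least doubling its length until some image $\hat f_w(I)$ is longer than~$\rho$. By (b), every backward orbit of $\hat F$ meets $\hat f_w(I)$, and hence meets~$I$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\section{Synchronization}\label{s:sync}
We now prove Theorem~\ref{t:sync}, using the following two results.

\begin{theorem}[Antonov \cite{A}; see the introduction of \cite{M}]\label{t:A}
Let $F$ be forward and backward minimal, and let $p_1,\dots,p_s>0$ be probabilities. Then the random system is synchronizing, or the generators are simultaneously conjugate to rotations, or they all commute with a homeomorphism $R\ne\mathrm{id}$ of finite order.
\end{theorem}

\begin{theorem}[Malicet {\cite[Corollary 2.9]{M}}]\label{t:M}
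Suppose that the generators of $F$ have no common fixed point, and that the random system is synchronizing for some positive probabilities. Then all IFS's in a $C^0$-neighborhood of $F$ are globally synchronizing.
\end{theorem}

\subsection{Density}
Let $\mathcal U\subset\nd^r$ be nonempty and open. By the proof of Theorem~\ref{t:main}, it contains a nonempty $C^\infty$-open set $\mathcal V$ of smooth IFS's that are forward and backward minimal and have a Morse--Smale first generator. Such a generator is not conjugate to a rotation. By Theorem~\ref{t:A}, it is therefore enough to prove the following lemma.

\begin{lemma}
There is an IFS in $\mathcal V$ whose generators commute with no homeomorphism other than the identity.
\end{lemma}

\begin{proof}
For $F\in\mathcal V$, let $A$ and $B$ be the finite sets of attracting and of repelling periodic points of~$f_1$. A \emph{connection} is a pair $(a,v)$ with $a\in A$ and $f_v(a)\in B$.

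We first create a connection. Take $F\in\mathcal V$ and a small $\eps>0$. For $|\delta|\le\eps$ we have $F+\delta\in\mathcal V$, and we can choose continuous lifts $\tilde a(\delta),\tilde b(\delta)\in[-1,1]$ of an attracting and a repelling periodic point of~$f_1^\delta$. By Proposition~\ref{p:gap}, there is a word $v$ with $\tilde f_v^{\eps}(0)-\tilde f_v^{-\eps}(0)>5$. The continuous function $\tilde f_v^\delta(\tilde a(\delta))-\tilde b(\delta)$ differs from $\tilde f_v^\delta(0)$ by at most~$2$, so it takes an integer value. Replacing $F$ by the corresponding $F+\delta$, we may assume that $F$ has a connection.

Let $(a,v)$ now be a connection of $F$ with the shortest possible word. None of the points $f_{v,j}(a)$ with $j\ge1$ lies in $A$, since the rest of the word would give a shorter connection. In particular, the first letter $i$ of $v$ is not~$1$. Choose a smooth function $\beta\ge0$ that vanishes at all the points $f_{v,j}(a)$, $j\ge0$, and is positive on $A\setminus\{a\}$. Replace $f_i$ by $f_i+t\beta$ with a small $t>0$. The new IFS $\hat F$ lies in $\mathcal V$ and has the same sets $A$ and $B$, and $\hat f_v(a)=f_v(a)\in B$.

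For every other $a'\in A$, the first step of its trajectory along $v$ is moved strictly to the right, and no generator is decreased. So $\hat f_v(a')$ lies strictly to the right of $f_v(a')$, and tends to it as $t\to0$. As $B$ is finite, for small $t$ the point $a$ is the \emph{only} point of $A$ that $\hat f_v$ sends into~$B$.

A homeomorphism commuting with the generators of $\hat F$ preserves $A$ and $B$ and commutes with~$\hat f_v$. Hence it fixes $a$. It then fixes every point of the dense orbit of $a$, so it is the identity.
\end{proof}

\subsection{Openness}
Let $F\in\nd^r$ be globally synchronizing. By Theorem~\ref{t:M}, we only have to exclude a common fixed point $a$ of the generators.

Suppose first that $r=0$, or that $r\ge1$ and $f_i'(a)\le1$ for all~$i$. Then an arbitrarily $C^r$-small perturbation makes a small arc around $a$ strictly absorbing. This is impossible in~$\nd^r$.

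Otherwise some $f_i'(a)>1$, and we can choose positive probabilities with $\Lambda=\sum_j p_j\log f_j'(a)>0$. Let $x_n$ be the random orbit of a point $x\ne a$; it never equals $a$, and by synchronization it tends to $a$ almost surely. If $\omega_n$ is the letter applied to $x_n$, then
\[
\log|x_{n+1}-a|-\log|x_n-a|=\log f_{\omega_n}'(a)+o(1).
\]
By the law of large numbers, $\frac1n\log|x_n-a|\to\Lambda>0$, which is absurd. Theorem~\ref{t:sync} is proved.

\end{document}
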